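\documentclass[11pt,a4paper,leqno]{article}
\usepackage{a4wide,latexsym,amsmath,amssymb}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{corol}{Corollary}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof}}{\hfill $\Box$\medskip\par}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ob}{\mathcal{O}_b}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\re}{\mathrm{Re}}
\begin{document}
\title{On the exact range of parametric summability for some nonlinear initial value Cauchy problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\small\begin{center}{\bf Abstract}\end{center}
We consider a nonlinear Cauchy problem with an irregular singularity at $t=0$, a complex perturbation parameter $\epsilon$, and data which are bounded and holomorphic on a strip in space. Lastra and Malek proved that its formal solution is summable in $\epsilon$ under restrictions on the exponents, smallness assumptions and a special form of the data. We remove the smallness assumptions and the special form, and we replace the restrictions on the powers of $\epsilon$ by a necessary and sufficient condition. We also determine exactly the directions in which summability holds for all data. When the condition fails, we find the exact Gevrey order of the formal solution. An example shows that lowering one exponent a single unit below the threshold can destroy multisummability, for all levels and in all directions.}

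\section{Introduction}

This paper concerns the Cauchy problems
\begin{equation}\label{main}
Q(\partial_z)\partial_tu=\sum_{l=1}^{D}\epsilon^{\Delta_l}t^{d_l}\partial_t^{\delta_l}R_l(\partial_z)u+F(t,z,\epsilon,u,\partial_zu,\dots,\partial_z^qu),\qquad u(0,z,\epsilon)\equiv0 .
\end{equation}
Here $Q$ and the $R_l$ are nonzero polynomials, $q=\deg Q$, and the exponents are nonnegative integers with $1\le\delta_1<\dots<\delta_D$ and $\delta_D\ge2$. We write $\Ob(U)$ for the space of bounded holomorphic functions on $U$, and $\E=\Ob(H_\beta)$, where $H_\beta=\{|\mathrm{Im}\,z|<\beta\}$. The function $F$ is any polynomial in its last $q+1$ arguments whose coefficients are $\E$-valued holomorphic functions of $(t,\epsilon)$ near $(0,0)$. Such an $F$ is called {\it admissible}. We put
$$n_l=\delta_l-1,\quad p_l=d_l-n_l,\quad n=n_D,\quad k=\frac{p_D}{n},\quad\kappa=\frac{\Delta_D}{n},\quad a_l(m)=\frac{R_l(im)}{Q(im)},$$
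and we work under two standing assumptions.
\begin{itemize}
\item[(H1)] $Q(im)\ne0$ for $m\in\R$ and $\deg R_l\le q$. Moreover $\Delta_l\ge1$ if $n_l\ge1$, and $\Delta_1+d_1\ge1$ if $n_1=0$.
\item[(H2)] $k>0$, $p_l\ge kn_l$, and $|a_l(m)|\le C|a_D(m)|^{n_l/n}$ for some $C$, all $l$ and all $m\in\R$.
\end{itemize}
By (H1), the problem becomes a regular first order evolution equation when $\epsilon=0$. By (H2), the term of highest order governs the singularity at $t=0$.

Our starting point is the work \cite{lm} of A. Lastra and S. Malek. They take
$$F=(Q_1(\partial_z)u)(Q_2(\partial_z)u)+c_0(t,z,\epsilon)R_0(\partial_z)u+f(t,z,\epsilon).$$
They assume that $k=\kappa$ is a positive integer, that $p_l>kn_l$ for $l<D$, that $Q(im)R_D(im)\neq0$, and that $Q_1,Q_2,R_l$ have degree at most $\deg R_D\le q$. They further require that
\begin{itemize}
\item[(a)] $k(n-n_l)\ge2$ and $\Delta_l\ge kn-1$ for $l<D$ (this is the additional assumption of their Theorem 1, in our notation);
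\item[(b)] $Q(im)/R_D(im)$ stays in a suitable sector and far enough from the origin, and $c_0(0,\cdot,\epsilon)$ is small;
\item[(c)] $c_0$ and $f$ are power series in the product $\epsilon t$ whose coefficients have exponentially decaying Fourier transforms, and $f$ vanishes at $t=0$.
\end{itemize}
These hypotheses imply (H1) and (H2). Under them, they construct solutions for $t$ in a small sector and $\epsilon$ in the sectors of a good covering, and they prove that these solutions are the $k$-sums of one formal series.

We ask exactly when such a conclusion holds. The answer involves the inequalities
\begin{equation}\label{T}
\Delta_l\ge\kappa n_l\qquad(1\le l\le D)
\end{equation}
and the polynomial
$$P(m,\xi)=1-\sum_{l\in I}a_l(m)\xi^{n_l},\qquad I=\{l:\ \Delta_l=\kappa n_l,\ p_l=kn_l\}.$$
Note that $D\in I$, and that $n_l\ge1$ for $l\in I$. Let $\Sigma\subset\R$ be the closure of the set of all arguments of zeros of the polynomials $P(m,\cdot)$, $m\in\R$.\medskip

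\noindent{\bf Main results} {\it Assume (H1) and (H2). Then (\ref{main}) has a unique formal solution $\hat u=\sum_{j\ge0}h_j(t,z)\epsilon^j$. It is Gevrey of order $\max_{n_l\ge1}n_l/\Delta_l$, and for suitable $F$ of no smaller order (Proposition \ref{formal}).

The series $\hat u$ is $\kappa$-summable in the direction $d$ for every admissible $F$, uniformly for $t$ in a small sector with bisecting direction $\omega$, if and only if (\ref{T}) holds and $\kappa d+k\omega\notin\Sigma$ (Theorem \ref{th2}). The sums solve (\ref{main}), and their differences are exponentially flat of order $\kappa$. In the setting of \cite{lm}, the sector in $t$ may have any finite radius (Theorem \ref{th1}).

For every integer $k\ge1$ there is a linear problem (\ref{main}) with $\kappa=k$, which misses (\ref{T}) by one unit in one exponent, and whose formal solution is not multisummable for any choice of levels and directions (Theorem \ref{th3}).}\medskip

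Thus (a) is replaced by the optimal condition (\ref{T}), the size conditions in (b) and all of (c) disappear, and $k,\kappa$ may be unrelated rational numbers. The sector condition in (b) also takes its final form. In the setting of \cite{lm}, the sums cover a punctured neighborhood of $\epsilon=0$ for all $F$ exactly when the argument of $Q(im)/R_D(im)$ oscillates by less than $\min(n,2)\pi$ (Corollary \ref{cover}). We do not discuss whether solutions which are not sums of $\hat u$ exist on narrow sectors outside the covered region. Nor do we claim that every equation violating (\ref{T}) fails to be multisummable.

The paper \cite{lm} has several sequels. In \cite{lm2}, sectorial forcing terms lead to two Gevrey levels, still for small data of special form. In \cite{ma}, a different balance of terms makes the Borel singularities accumulate at the origin, which raises the Gevrey order. Equations with merging turning points are studied in \cite{lm3}. The closest results without smallness assumptions are those of W. Balser and J. Mozo-Fern\'andez \cite{bm}, of M. Canalis-Durand, J. Mozo-Fern\'andez and R. Sch\"afke \cite{cms}, and of S. Carrillo \cite{ca}. They concern finite systems such as $\epsilon^{\kappa}t^{k+1}y'=G(t,\epsilon,y)$ with invertible linear part. Our problem has a zero eigenvalue, which carries the Cauchy datum, and a possibly unbounded continuum of other eigenvalues. For perturbed equations with constant coefficients, summability is governed by the analytic continuation of the forcing term, see \cite{bm} and the recent paper \cite{km} of M. Ksi\c{a}\.zkiewicz and S. Michalik. Theorem \ref{th3} shows that an obstruction of this kind reappears below the threshold (\ref{T}), in spite of the irregular singularity.

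Let us describe the method. We use a Laplace transform in $t$ alone, rather than in $\epsilon t$, on a domain which depends on $\epsilon$. This is a limiting case of the weighted transforms of \cite{bm,ca}. As in \cite{lm,ty}, the equation is written in terms of $t^{k+1}\partial_t$ and solved by a fixed point argument. Norms of $L^1$ type, as used by O. Costin \cite{co}, make the convolution estimates immediate. An inequality from control theory \cite{gcp} lets us dispense with the Fourier transform of the data. The necessity statements rest on the uniform boundedness principle, on a Fredholm index in the Borel plane, and on an a priori estimate which multisummability would force.\medskip

\noindent The sections are arranged in this order.\\
In Section 2, we introduce convolution algebras depending on $\epsilon$.\\
In Section 3, we study the Laplace transform on them, and rational multipliers on $\E$.\\
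In Section 4, we construct the formal solution and solve the convolution equation.\\
In Section 5, we obtain the analytic solutions (Theorem \ref{th1}).\\
In Section 6, we prove the summability criterion (Theorem \ref{th2}) and give the counterexample (Theorem \ref{th3}).

\section{Banach algebras of functions with exponential growth}

The norm of $\E$ is written $\|\cdot\|$, and $D(0,r)$ is the open disc of radius $r$. Sectors have their vertex at $0$ and lie on the Riemann surface $\tilde\C$ of the logarithm. Fix $\rho,\epsilon_0>0$ and an open set $K\subset\R$ invariant under translation by $2\pi\kappa$. The set
$$\Omega=\{(\tau,\epsilon)\in\tilde\C\times D(0,\epsilon_0):\ |\epsilon|^\kappa|\tau|<\rho\ \mbox{ or }\ \arg\tau+\kappa\arg\epsilon\in K\}$$
is open and stable under $\tau\mapsto\sigma\tau$ for $0<\sigma\le1$. We denote by $b_0$ the Dirac mass at $\tau=0$, and we put $b_a(\tau)=\tau^{a/k-1}/\Gamma(a/k)$ for $a>0$.

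\begin{defin}
Consider sums $w=w^0(\epsilon)b_0+w^1(\tau,\epsilon)$, where $w^0$ and $w^1$ are $\E$-valued and holomorphic on $D(0,\epsilon_0)$ and $\Omega$ respectively. For $s>0$ let
$$\|w\|_s=\sup_{|\epsilon|<\epsilon_0,\ \theta\in\R}\Big(\|w^0(\epsilon)\|+\int_{\{x>0:\,(xe^{i\theta},\epsilon)\in\Omega\}}\|w^1(xe^{i\theta},\epsilon)\|e^{-x/s^k}dx\Big).$$
The space $\mathcal A_r$ consists of those $w$ with $\|w\|_r<\infty$.
\end{defin}

The norm $\|w\|_s$ is nondecreasing in $s$. If $0<c\le1/2$ and $(\tau',\epsilon)\in\Omega$ whenever $|\tau'-\tau|<c|\tau|$, the mean value property in polar coordinates gives
\begin{equation}\label{mean}
\|w^1(\tau,\epsilon)\|\le2c^{-2}|\tau|^{-1}e^{2|\tau|/s^k}\|w\|_s .
\end{equation}
Cauchy sequences therefore converge locally uniformly, and $\mathcal A_r$ is complete by Fatou's lemma.

We use three operations. The convolution $*$ is bilinear, has unit $b_0$, and is given on functions by $\int_0^\tau w^1(\tau-x,\epsilon)\tilde w^1(x,\epsilon)dx$. If $B(\tau,\epsilon)$ is a holomorphic family of operators on $\E$, defined on $\Omega$ and holomorphic at $\tau=0$, we put $Bw=B(0,\epsilon)w^0b_0+Bw^1$. Finally,
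$$\mathcal Jw=b_1*\int_0^1w_\sigma\,d\sigma,\qquad w_\sigma=w^0b_0+\sigma^kw^1(\sigma^k\tau,\epsilon).$$

\begin{prop}\label{alg}
Let $w,\tilde w\in\mathcal A_r$, let $B$ be bounded on $\Omega$ and let $a\ge0$. Then $w*\tilde w$, $Bw$, $b_a$ and $\mathcal Jw$ belong to $\mathcal A_r$, and for $0<s\le r$
$$\|w*\tilde w\|_s\le\|w\|_s\|\tilde w\|_s,\quad\|Bw\|_s\le\sup_\Omega\|B\|\,\|w\|_s,\quad\|b_a\|_s\le s^a,\quad\|\mathcal Jw\|_s\le\int_0^s\|w\|_\sigma d\sigma .$$
\end{prop}
\begin{proof}
The integrals which define $w*\tilde w$ and $\int_0^1w_\sigma d\sigma$ converge absolutely, with locally uniform bounds. For the first one, cut the segment at its midpoint: on each half, one factor is locally bounded and the other is integrable. For the second one, use (\ref{mean}) at $\sigma^k\tau$, with $c$ independent of $\sigma$. Truncating the integrals near their endpoints and applying Vitali's theorem, we see that they are holomorphic.

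The first inequality is Fubini's theorem on each ray. The second is clear, and the third is Euler's integral. A change of variable gives $\|w_\sigma\|_s\le\|w\|_{\sigma s}$, so that $\|\mathcal Jw\|_s\le s\int_0^1\|w\|_{\sigma s}d\sigma$. This is the fourth inequality.
\end{proof}

\section{Laplace transform, Gevrey expansions and Fourier multipliers}

For $(t,\epsilon)\in\tilde\C^2$ let $\phi=\kappa\arg\epsilon+k\arg t$. For $\alpha\in K$ and $w\in\mathcal A_r$ we define
$$W_\alpha(r)=\{(t,\epsilon)\in\tilde\C^2:\ |\epsilon|<\epsilon_0,\ |\phi-\alpha|<\pi/2,\ |t|^k<r^k\cos(\phi-\alpha)\}$$
and, on this set,
$$\mathcal L_\alpha w(t,\epsilon)=w^0(\epsilon)+\int_{\arg\tau=\alpha-\kappa\arg\epsilon}w^1(\tau,\epsilon)e^{-\tau/t^k}d\tau .$$
We write $Jv(t)=\int_0^tv$ for the radial primitive.

\begin{prop}\label{lap}
Let $w\in\mathcal A_r$, $0<r'<r$ and $\nu=r'^{-k}-r^{-k}$.

\noindent{\bf i)} The function $\mathcal L_\alpha w$ is holomorphic and bounded by $\|w\|_r$. The map $\mathcal L_\alpha$ sends $b_a$ to $t^a$. It turns convolution into product, $\mathcal J$ into $J$, and multiplication by $k\tau$ into $t^{k+1}\partial_t$.

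\noindent{\bf ii)} On $W_\alpha(r')\cap W_{\alpha'}(r')$ we have $\|\mathcal L_\alpha w-\mathcal L_{\alpha'}w\|\le9\|w\|_r\exp(-\nu\rho/(2|\epsilon|^\kappa))$. The difference vanishes if $\alpha$ and $\alpha'$ lie in the same component of $K$.

\noindent{\bf iii)} There are holomorphic functions $v_j$ on $\{t\in\tilde\C:|t|<r\}$, bounded for $|t|<r'$, and a constant $C$, all independent of $\alpha$, such that on $W_\alpha(r')$
$$\Big\|\mathcal L_\alpha w-\sum_{j<N}v_j(t)\epsilon^j\Big\|\le C^{N+1}\Gamma(1+N/\kappa)|\epsilon|^N\qquad(N\ge0).$$
\end{prop}
\begin{proof}
On the ray of integration, $|e^{-\tau/t^k}|\le e^{-|\tau|/r^k}$, and on $W_\alpha(r')$ we gain a further factor $e^{-\nu|\tau|}$. A point of $W_\alpha(r')\cap W_{\alpha'}(r')$ also lies in $W_{\alpha''}(r')$ for every $\alpha''$ between $\alpha$ and $\alpha'$, so these bounds hold on the intermediate rays.

If $[\alpha,\alpha']\subset K$, the integrand is integrable for $d|\tau|\,d\arg\tau$ between the two rays. The integrals over circular arcs then tend to zero along suitable radii tending to $0$ and to $\infty$, and Cauchy's theorem gives $\mathcal L_\alpha w=\mathcal L_{\alpha'}w$. In particular the ray can be kept fixed when $\epsilon$ varies slightly, which proves holomorphy. The identities in i) follow from Euler's integral, Fubini's theorem, the relation $\mathcal L_\alpha w_\sigma(t,\epsilon)=\mathcal L_\alpha w(\sigma t,\epsilon)$ and differentiation under the integral sign.

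For the estimate in ii), let $A=\|w\|_r$ and $S_0=\rho|\epsilon|^{-\kappa}$. For $S_0/2<S<S_0$, the difference consists of two integrals over $|\tau|>S$ and one over an arc of radius $S$ and angle less than $\pi$. Each of the first two is at most $Ae^{-\nu S_0/2}$. The norm of the third, averaged over $S$, is at most $2\pi Ae^{-\nu S_0/2}$.

For iii), let $w=\sum w_j\epsilon^j$ be the Taylor expansion at $\epsilon=0$. The functions $w_j^1$ are holomorphic on all of $\tilde\C$. On a given ray $\arg\tau=\theta$ put
$$[y]_S=\|y^0\|+\int_0^S\|y^1(xe^{i\theta})\|e^{-x/r^k}dx .$$
If $\re(e^{i\theta}/t^k)>r'^{-k}$, Fubini's theorem bounds the Laplace integral of $y$ along this ray by $\int_0^\infty\nu e^{-\nu S}[y]_SdS$. Choose $0<c<\min(\epsilon_0,\rho^{1/\kappa})$ and put $e_S=c(1+S)^{-1/\kappa}$. The set $\{|\tau|\le S,\ |\epsilon|\le e_S\}$ lies in $\Omega$, so Cauchy's inequality gives $[w_j]_S\le Ae_S^{-j}$ on every ray. The Laplace integrals of $w_j$ therefore converge and, by rotation of the ray as above, define functions $v_j$ with the stated properties.

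Now fix $(t,\epsilon)\in W_\alpha(r')$. On the ray of $\mathcal L_\alpha$ we have
$$\Big[w-\sum_{j<N}w_j\epsilon^j\Big]_S\le3A(2|\epsilon|/e_S)^N .$$
Indeed, if $|\epsilon|\le e_S/2$ we sum the tail of the Taylor series, and otherwise we bound the left side by $A+A\sum_{j<N}(|\epsilon|/e_S)^j$. It remains to use
$\int_0^\infty\nu e^{-\nu S}(1+S)^{N/\kappa}dS\le e^\nu\nu^{-N/\kappa}\Gamma(1+N/\kappa)$.
\end{proof}

Let $a(m)$ be a rational function which is bounded on $\R$. By partial fractions,
$$a(m)=a(\infty)+\int_\R\psi(y)e^{-imy}dy,$$
where $\psi$ is a decaying exponential polynomial on each half-line. We define an operator on $\E$ by
$$\Op(a)f(z)=a(\infty)f(z)+\int_\R\psi(y)f(z-y)dy .$$
The map $\Op$ is an algebra homomorphism, and $\Op(a)e^{imz}=a(m)e^{imz}$. If $ma(m)$ is bounded, then $\partial_z\Op(a)=\Op(ima(m))$. The next lemma is a two-sided form of a known bound for impulse responses by Hankel singular values, see \cite{gcp}.

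\begin{lemma}\label{mult}
If $a$ is a quotient of polynomials of degree at most $q$ and is bounded on $\R$, then $\|\Op(a)\|\le(2q+1)\sup_\R|a|$.
\end{lemma}
\begin{proof}
Consider the operator with kernel $\psi(x+y)$ on $L^2(0,\infty)$. Up to a reflection, it is a compression of the Fourier multiplier $a$, so its norm is at most $\sup|a|$. Its rank $q_+$ is at most the number of poles of $a$ in the corresponding half-plane, counted with multiplicity. Its singular value decomposition reads $\psi(x+y)=\sum_{j\le q_+}s_je_j(x)\overline{f_j(y)}$, with continuous unit vectors $e_j,f_j$ and $s_j\le\sup|a|$. Taking $y=x$ and using the Cauchy--Schwarz inequality, we get $\int_0^\infty|\psi|\le2q_+\sup|a|$. The negative half-line is treated in the same way, and $q_++q_-\le q$.
\end{proof}

\section{Formal and analytic solutions of auxiliary problems with a complex parameter}

Let $A_l=\Op(a_l)$ and $B_j=\Op((im)^j/Q(im))$ for $0\le j\le q$. The operator $Q(\partial_z)$ maps $\E^q=\{f:\partial_z^jf\in\E\mbox{ for }j\le q\}$ bijectively onto $\E$, with inverse $B_0$, and $\partial_z^jB_0=B_j$. We look for solutions with values in $\E^q$. The substitution $u=B_0Jv$ turns (\ref{main}) into
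\begin{equation}\label{eqv}
v=\sum_{l=1}^D\epsilon^{\Delta_l}t^{d_l}\partial_t^{n_l}A_lv+G(Jv),\qquad G(y)=F(t,\cdot,\epsilon,B_0y,\dots,B_qy).
\end{equation}
For $F=e^{imz}g(t)$ with $m\in\R$, we may take $v=e^{imz}V$, where $V$ solves the scalar equation
\begin{equation}\label{scal}
L_\epsilon V=g,\qquad L_\epsilon=1-\sum_{l=1}^Da_l(m)\epsilon^{\Delta_l}t^{d_l}\partial_t^{n_l}.
\end{equation}
A series $\sum f_j\epsilon^j$ is {\it Gevrey of order $\gamma$} on a set if $|f_j|\le C^{j+1}\Gamma(1+\gamma j)$ there, for some $C$ and all $j$.

\begin{prop}\label{formal}
Assume (H1), and let $\gamma=\max_{n_l\ge1}n_l/\Delta_l$.

\noindent{\bf i)} For every admissible $F$, the problem (\ref{main}) has a unique formal solution $\hat u=\sum h_j\epsilon^j$ whose coefficients are $\E^q$-valued and holomorphic near $t=0$. It is Gevrey of order $\gamma$ on $D(0,r)\times H_\beta$ for some $r>0$.

\noindent{\bf ii)} For some $F=e^{imz}g(t)$, the series $\hat u(t,0,\epsilon)$ is not Gevrey of any order $\gamma'<\gamma$ on any nonempty open subset of some disc $D(0,r)$.
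\end{prop}
\begin{proof}
{\bf i)} The coefficient of $\epsilon^j$ in (\ref{eqv}) gives a first order differential equation in $\E$ for $Jv_j$. It is regular at $t=0$ and is determined by $v_0,\dots,v_{j-1}$. Induction and Gronwall's lemma on radial segments give uniqueness. They do so even among series whose coefficients are only bounded and holomorphic on a sector, a fact we use in Section 5.

For existence we use the Nagumo norms $|f|_a=\sup_{|t|<r}(1-|t|/r)^a\|f(t)\|$, $a\ge0$, as in \cite{crss}, with $r\le1$. They decrease with $a$. They satisfy $|fg|_{a+b}\le|f|_a|g|_b$ and $|Jf|_a\le r|f|_a$. Cauchy's inequality on a disc of radius $(r-|t|)/(a+1)$ gives $|f'|_{a+1}\le e(a+1)r^{-1}|f|_a$. For $\hat v=\sum v_j\epsilon^j$ and $\sigma>0$ let
$$\mathcal N(\hat v)=\sum_{j\ge0}\frac{\sigma^j|v_j|_{\gamma j}}{\Gamma(1+\gamma j)} .$$
This is a Banach algebra norm, since $\Gamma(1+a)\Gamma(1+b)\le\Gamma(1+a+b)$. If $n_l\ge1$, then $\Gamma(1+\gamma j+n_l)\le\Gamma(1+\gamma j+\gamma\Delta_l)$, so the operator $\epsilon^{\Delta_l}t^{d_l}\partial_t^{n_l}$ has norm at most $\sigma^{\Delta_l}(e/r)^{n_l}$. If $n_l=0$, its norm is at most $2\sigma^{\Delta_l}r^{d_l}$.

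Let $\Lambda$ bound both $\mathcal N(G(0))$ and the Lipschitz constant of $G$ on the unit ball, for all small $r,\sigma$. Choose $r$ and then $\sigma$ so small that $\Lambda r\le1/4$ and the sum over $l$ in (\ref{eqv}) has operator norm at most $1/4$. The right side of (\ref{eqv}) is then a $1/2$-contraction of the ball of radius $2\Lambda$. Its fixed point $\hat v$ is Gevrey of order $\gamma$ for $|t|<r/2$, and so is $\hat u=B_0J\hat v$.

{\bf ii)} Choose $m$ with $a_l(m)\ne0$ for all $l$. The operator $L_0$ is multiplication by a function $L_0(t)$ with $L_0(0)=1$. Take $r$ so that this function has no zero in $D(0,r)$. Write $L_\epsilon^{-1}=\sum\epsilon^jV_j$. Then
$$L_0V_j=\sum_{\Delta_l\ge1}a_l(m)t^{d_l}\partial_t^{n_l}V_{j-\Delta_l}\qquad(j\ge1),$$
so $V_j$ is a differential operator of order at most $\gamma j$. Let $c_j(t)$ be its coefficient of $\partial_t^{\gamma j}$, with $c_j=0$ if $\gamma j$ is not an integer. The recursion gives
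$$\sum_jc_j(t)\epsilon^j=\Big(L_0(t)-\sum_{n_l=\gamma\Delta_l\ge1}a_l(m)t^{d_l}\epsilon^{\Delta_l}\Big)^{-1}.$$
The exponents $\Delta_l$ in this sum are distinct. For $t=t_0\ne0$ the right side is thus the reciprocal of a nonconstant polynomial, and $\limsup|c_j(t_0)|^{1/j}>0$.

Testing on $(t-t_0)^{\gamma j}$ shows that the functional $g\mapsto V_jg(t_0)$ on $\Ob(D(0,r))$ has norm at least $|c_j(t_0)|\Gamma(1+\gamma j)(2r)^{-\gamma j}$. By the Banach--Steinhaus theorem, for $0<\gamma''<\gamma$ the sequence $V_jg(t_0)/\Gamma(1+\gamma''j)$ is unbounded for a residual set of $g$. Take $g$ in the intersection of these sets over rational $\gamma''$ and a countable dense set of points $t_0$. A Gevrey bound of order $\gamma'<\gamma$ for $h_j(t,0)$ on an open set would pass to $V_jg=Q(im)\partial_th_j(t,0)$ by Cauchy's inequality. This contradicts the choice of $g$ for $\gamma'<\gamma''<\gamma$.
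\end{proof}

For the rest of this section we assume (H1), (H2) and (\ref{T}). Since $\kappa n_l$ is an integer for $l\in I$, the set $\Sigma$ is invariant under translation by $2\pi\kappa$. Given $\eta>0$, we apply Sections 2 and 3 with
$$K=K_\eta=\{\alpha\in\R:\mathrm{dist}(\alpha,\Sigma)>\eta\}.$$

\begin{lemma}\label{res}
There are $\rho>0$ and $C_\eta$, independent of $\epsilon_0$, such that the operator
$$M(\tau,\epsilon)=\Big(1-\sum_{l\in I}\epsilon^{\Delta_l}(k\tau)^{n_l}A_l\Big)^{-1}$$
exists and is holomorphic on $\Omega$, with $\|M\|\le C_\eta$ and $|k\epsilon^\kappa\tau|^j\|A_lM\|\le C_\eta$ for all $l$ and $0\le j\le n_l$.
\end{lemma}
\begin{proof}
Put $\xi=k\epsilon^\kappa\tau$ and $\mu=|a_D(m)|^{1/n}$, and let $\mu_0$ be the supremum of $\mu$. Suppose that $\mu>0$. As a polynomial in $\zeta=\mu\xi$, $P$ has degree $n$, its coefficients are bounded by (H2), and its extreme coefficients have modulus $1$. Its zeros $\zeta_i$ therefore lie in a fixed annulus $c\le|\zeta|\le1/c$.

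Take $\rho=c/(2k\mu_0)$. On $\Omega$, either $|\zeta|\le c/2$ or $\arg\zeta\in K_\eta$. In both cases $|\zeta-\zeta_i|\ge c_\eta(1+|\zeta|)$ with some $0<c_\eta\le1$. Hence
$$|P(m,\xi)|\ge c_\eta^n(1+\mu|\xi|)^n .$$
This also holds if $\mu=0$, since then $P=1$. Moreover $|a_l(m)\xi^j|\le C\mu_0^{n_l-j}(1+\mu|\xi|)^n$. So $1/P$ and $a_l\xi^j/P$ are uniformly bounded. They are quotients of polynomials in $m$ of degree at most $q$, and Lemma \ref{mult} gives the bounds with $M=\Op(1/P)$. Finally, $M$ is holomorphic as the inverse of a holomorphic family.
\end{proof}

By induction on the order of the derivative (compare \cite{ty,lm}), there are constants $c_{l,j}$ with $c_{l,n_l}=1$ such that
$$t^{d_l}\partial_t^{n_l}=\sum_{j=0}^{n_l}c_{l,j}t^{p_l-kj}(t^{k+1}\partial_t)^j .$$
Let $G_*$ be obtained from $G$ by expanding its coefficients in powers of $t$, and replacing $t^i$ by $b_i$ and products by convolutions. The counterpart of (\ref{eqv}) is
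\begin{equation}\label{borel}
w=\sum_{l=1}^D\sum_{j=0}^{n_l}c_{l,j}\,b_{p_l-kj}*\big(\epsilon^{\Delta_l}(k\tau)^jA_lw\big)+G_*(\mathcal Jw).
\end{equation}

\begin{prop}\label{fix}
If $r$ and $\epsilon_0$ are small, then (\ref{borel}) has a solution $w=My$ with $y\in\mathcal A_r$.

Suppose moreover that $\Delta_l>\kappa n_l$ for $l\notin I$ and that $F(t,z,0,0,\dots,0)\equiv0$. Then $r$ may be any radius such that the coefficients of $F$ are holomorphic near $\bar D(0,r)\times\{0\}$, provided that $\epsilon_0$ is small.
\end{prop}
\begin{proof}
Move the terms with $l\in I$ and $j=n_l$ to the left and put $w=My$. The equation becomes
\begin{equation}\label{eqy}
y=\mathcal Ry+G_*(\mathcal JMy),\qquad\mathcal Ry={\sum}'c_{l,j}\,b_{p_l-kj}*\big(\epsilon^{\Delta_l}(k\tau)^jA_lMy\big),
\end{equation}
where $\sum'$ runs over the remaining pairs $(l,j)$. By Proposition \ref{alg} and Lemma \ref{res},
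\begin{equation}\label{R}
\|\mathcal Ry\|_s\le\Big(C_\eta{\sum}'|c_{l,j}|\,\epsilon_0^{\Delta_l-\kappa j}r^{p_l-kj}\Big)\|y\|_s\qquad(0<s\le r).
\end{equation}
In each term both exponents are nonnegative, by (H2) and (\ref{T}), and at least one is positive. The factor in parentheses is therefore at most $1/4$ for small $r$ and $\epsilon_0$.

By Proposition \ref{alg}, some $\Lambda$ bounds $\|G_*(0)\|_s$ and the Lipschitz constant of $G_*$ on the unit ball of $\|\cdot\|_s$ for all $s\le r$. The same $\Lambda$ works when $r$ and $\epsilon_0$ decrease. Also $\|\mathcal JMy\|_r\le rC_\eta\|y\|_r$. If $\Lambda C_\eta r\le1/4$, the right side of (\ref{eqy}) is a $1/2$-contraction of the ball of radius $2\Lambda$ in $\mathcal A_r$. This proves the first claim.

For the second claim, fix $r$ and put $\lambda=4\Lambda C_\eta$. We use the equivalent norm $\|y\|'=\sup_{0<s\le r}e^{-\lambda s}\|y\|_s$. Proposition \ref{alg} gives $\|\mathcal JMy\|'\le\|y\|'/(4\Lambda)$. On the ball $\|y\|'\le\varpi=4\Lambda e^{-\lambda r}$ we thus have $\|\mathcal JMy\|_r\le1$, and the last term of (\ref{eqy}) has Lipschitz constant at most $1/4$. Every term in (\ref{R}) now contains a positive power of $\epsilon_0$, and $\|G_*(0)\|_r=O(\epsilon_0)$. For small $\epsilon_0$, the norm of $\mathcal R$ is at most $1/4$ and $\|G_*(0)\|'\le\varpi/2$. We again obtain a contraction of the ball.
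\end{proof}

\section{Analytic solutions of the nonlinear Cauchy problem}

We can now state the first main result.

\begin{theo}\label{th1}
Assume (H1), (H2) and (\ref{T}). Let $F$ be admissible and $\eta>0$. There are $r,\epsilon_0,C,c>0$ such that for each $\alpha\in K_\eta$ the problem (\ref{main}) has a solution $u_\alpha$, bounded and holomorphic for $(t,\epsilon)\in W_\alpha(r)$ and $z\in H_\beta$, with the following properties.

\noindent{\bf 1)} On this domain, for all $N\ge0$,
\begin{equation}\label{gev}
\Big|u_\alpha(t,z,\epsilon)-\sum_{j<N}h_j(t,z)\epsilon^j\Big|\le C^{N+1}\Gamma(1+N/\kappa)|\epsilon|^N .
\end{equation}
{\bf 2)} Where both are defined, $|u_\alpha-u_{\alpha'}|\le Ce^{-c/|\epsilon|^\kappa}$. The two solutions agree if $\alpha$ and $\alpha'$ lie in the same component of $K_\eta$.

\noindent{\bf 3)} If $\kappa d+k\omega\in K_\eta$, the solutions $u_\alpha$ with $\alpha$ near $\kappa d+k\omega$ define one solution satisfying (\ref{gev}) on $\mathcal T\times H_\beta\times\mathcal E$. Here $\mathcal T$ is a sector bisected by $\omega$, and $\mathcal E$ is a sector bisected by $d$ with opening larger than $\pi/\kappa$.

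\noindent{\bf 4)} If $\Delta_l>\kappa n_l$ for $l\notin I$, then $r$ may be any radius such that $h_0$ is $\E^q$-valued holomorphic near $\bar D(0,r)$ and the coefficients of $F$ are holomorphic near $\bar D(0,r)\times\{0\}$.
\end{theo}
\begin{proof}
Let $w$ be given by Proposition \ref{fix}. By Proposition \ref{lap} i), $\mathcal L_\alpha w$ solves (\ref{eqv}). Hence $u_\alpha=B_0J\mathcal L_\alpha w$ solves (\ref{main}), and it is $O(t)$. The expansion in Proposition \ref{lap} iii) is uniform on products of thin sectors contained in $W_\alpha(r')$. It can therefore be multiplied, integrated and differentiated in $t$, so $\sum v_j\epsilon^j$ solves (\ref{eqv}) formally. By the uniqueness shown in the proof of Proposition \ref{formal}, $B_0Jv_j=h_j$. Now 1) and 2) follow from Proposition \ref{lap}, with any $r'<r$ renamed $r$.

For 3), take a small $\varsigma>0$ such that all $\alpha$ with $|\alpha-\kappa d-k\omega|\le3\varsigma$ lie in $K_\eta$. The corresponding sets $W_\alpha(r)$ cover the product of
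$$\mathcal T=\{k|\arg t-\omega|<\varsigma,\ |t|^k<r^k\sin\varsigma\}\quad\mbox{and}\quad\mathcal E=\{\kappa|\arg\epsilon-d|<\pi/2+\varsigma,\ |\epsilon|<\epsilon_0\}.$$

For 4), note that $u-h_0$ solves a problem (\ref{main}) with the same linear part and a new admissible $F$. The new coefficients are holomorphic near $\bar D(0,r)\times\{0\}$, and $F(t,z,0,0,\dots,0)\equiv0$. Apply the second part of Proposition \ref{fix} with a radius slightly larger than $r$.
\end{proof}

\noindent{\bf Remark:} In the setting of \cite{lm}, condition (a) gives $\Delta_l>kn_l$ for $l<D$. Condition (c) gives $h_0=0$, with coefficients holomorphic near $\C\times\{0\}$. So $r$ is arbitrary there. In general, a Cauchy datum which is $\E^q$-valued and holomorphic in $\epsilon$ can also be allowed, since subtracting it from $u$ only changes $F$.

\section{Summability of the formal solution in the complex parameter}

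\subsection{Summable and multisummable formal series}

We recall some facts from \cite{ba,mr}. A series with coefficients in a Banach space is {\it $\kappa$-summable in the direction $d$} if it is the Gevrey expansion of order $1/\kappa$, in the sense of (\ref{gev}), of a holomorphic function on a sector bisected by $d$ with opening larger than $\pi/\kappa$. By Watson's lemma this function, the $\kappa$-sum, is unique. If the series is $\kappa$-summable in all directions of an interval, its sums in these directions continue one another analytically. About multisummability we need only the decomposition theorem and the uniqueness of the sum.\medskip

\noindent{\bf Theorem (MS)} (\cite[Chapter 10]{ba}, \cite{mr}) {\it Let $\hat f\in\C[[\epsilon]]$ be multisummable in some admissible multidirection. Then there are an integer $N\ge1$, levels $1/2<k_1<\dots<k_p$ and sectors $S_1\supset\dots\supset S_p$, with $S_i$ of opening larger than $\pi/k_i$, such that
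$$\hat f(\zeta^N)=\hat f_1(\zeta)+\dots+\hat f_p(\zeta),$$
where $\hat f_i$ is the Gevrey expansion of order $1/k_i$ of a holomorphic function $f_i$ on $S_i$. For given $N,k_i,S_i$, the function $f_1+\dots+f_p$ on $S_p$ does not depend on the decomposition.}

\begin{defin}
We denote by $\mathcal S(F)$ the set of $(d,\omega)\in\R^2$ such that $\hat u$ is $\kappa$-summable in the direction $d$ as a series with coefficients in $\Ob(\mathcal T\times H_{\beta'})$, for some bounded sector $\mathcal T$ bisected by $\omega$ and some $0<\beta'\le\beta$. This set is open.
\end{defin}

\subsection{A necessary and sufficient condition for summability}

The second main result shows that Theorem \ref{th1} is optimal in the exponents $\Delta_l$ and in the directions.

\begin{theo}\label{th2}
Assume (H1) and (H2).

\noindent{\bf 1)} If (\ref{T}) holds, then $\mathcal S(F)\supset\{(d,\omega):\kappa d+k\omega\notin\Sigma\}$ for every admissible $F$. Equality holds for some $F=f(t,z)$.

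\noindent{\bf 2)} If (\ref{T}) fails, then $\mathcal S(F)$ is empty for some $F=f(t,z)$.
\end{theo}

We first treat a single frequency.

\begin{lemma}\label{one}
Assume (H1), (H2) and (\ref{T}). Suppose that $\alpha=\kappa d+k\omega$ is an argument of a zero of $P(m,\cdot)$. Then $(d,\omega)\notin\mathcal S(t^je^{imz})$ for some integer $j>k$.
\end{lemma}
\begin{proof}
Assume the contrary. We have $a_D(m)\ne0$, since $P(m,\cdot)$ has a zero. After its vanishing terms are deleted, the scalar equation (\ref{scal}) with $g=t^j$ is a case of (\ref{eqv}), with a discrete singular set $\Sigma_m$. Choose $0<\eta<\min(1,k)\pi/8$ such that $\alpha$ is the only point of $\Sigma_m$ within distance $4\eta$ of $\alpha$. Put $\theta=k\omega$ and $\theta_\pm=\theta\pm2\eta$.

Choose $r$ and $\epsilon_0$ so that the factor in (\ref{R}) is at most $1/4$. They do not depend on $j$. The solution of (\ref{borel}) is $w=M(1-\mathcal R)^{-1}b_j$, and $\|w\|_s\le2C_\eta s^j$ for $s\le r$. Hence $w^0=0$, and (\ref{mean}) with $s^k=|\tau|$ shows that $w=O(|\tau|^{j/k-1})$ as $\tau\to0$.

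Fix $\epsilon_1$ with $\arg\epsilon_1=d$ and $|\epsilon_1|<\epsilon_0$, and put
$$p(\tau)=1-\sum_{p_l=kn_l}a_l(m)\epsilon_1^{\Delta_l}(k\tau)^{n_l}.$$
As a polynomial in $\xi=k\epsilon_1^\kappa\tau$, it tends to $P(m,\xi)$ when $\epsilon_1\to0$. We take $\epsilon_1$ so small, independently of $j$, that $p$ has a zero with $\theta_-<\arg\tau<\theta_+$ and no zero on the two bounding rays.\smallskip

\noindent{\it Step 1: the two lateral sums agree.} Let $V_\pm=\mathcal L_{\alpha\pm2\eta}w$. For small $t$ with $\arg t=\omega$, these are the $\kappa$-sums of the formal solution $\hat V(t,\cdot)$ in the directions $d\pm2\eta/\kappa$. For such $t$, small enough, $\hat V(t,\cdot)$ is also summable in all intermediate directions. Near $d$ this follows from our assumption, after differentiation in $t$. For the remaining compact set of directions it follows from Theorem \ref{th1}, 3). Hence $V_+(t,\epsilon)=V_-(t,\epsilon)$ for small $\epsilon$ with $\arg\epsilon=d$. Continuing first in $\epsilon$ and then in $t$, we find that $V_+(\cdot,\epsilon_1)=V_-(\cdot,\epsilon_1)$ on their common domain. From now on $\epsilon=\epsilon_1$.\smallskip

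\noindent{\it Step 2: $w$ extends across the singular ray.} In the variable $x=t^{-k}$, the functions $V_\pm$ define one bounded holomorphic function $V$ on the union of the half-planes $\re(xe^{i\theta_\pm})>r^{-k}$. Let $\mathcal C$ be the boundary of the union of the half-planes $\re(xe^{i\theta_\pm})>2r^{-k}$, oriented as in the Laplace inversion formula. The function
$$\Psi(\tau)=\frac1{2\pi i}\int_{\mathcal C}x^{-2}V(x)e^{x\tau}dx$$
is continuous for $\theta_-\le\arg\tau\le\theta_+$ and holomorphic inside. For $\arg\tau=\theta_\pm$ we can deform $\mathcal C$ into the line $\re(xe^{i\theta_\pm})=2r^{-k}$, so $\Psi=b_{2k}*w$ on these rays. Now $b_{2k}*w$ is holomorphic near both rays and for small $|\tau|$. A holomorphic function which vanishes continuously on a boundary segment is zero, so $\Psi$ continues $b_{2k}*w$. Since $b_{2k}(\tau)=\tau$, the function $\Psi''$ continues $w$ to the whole sector.\smallskip

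\noindent{\it Step 3: an index obstruction.} Let $S=\{\theta_-<\arg\tau<\theta_+,\ |\tau|<R\}$, with $R$ larger than the moduli of the zeros of $p$. Let $Y$ be the Banach space of functions continuous on $\bar S$, holomorphic in $S$ and zero at the vertex. We have shown that $w\in Y$. By analytic continuation of (\ref{borel}),
$$pw-\mathcal Kw=b_j,$$
where $\mathcal K$ is a linear combination, independent of $j$, of operators $y\mapsto b_a*(\tau^iy)$ with $a>0$.

The operator $\mathcal K$ is compact on $Y$. Indeed, if $b$ is holomorphic near $\bar S$, then $(b*y)'=b(0)y+b'*y$, and convolution by $b$ is compact by Ascoli's theorem, as $S$ is convex. In general, the norm of convolution by $b$ is at most the supremum of the $L^1$ norms of $b$ on the radii of $S$. For that norm, $b_a(\tau+he^{i\theta})$ tends to $b_a(\tau)$ as $h\downarrow0$.

Multiplication by $p$ is injective on $Y$, and the codimension of its range is the number of zeros of $p$ in $S$. So $p-\mathcal K$ is a Fredholm operator of negative index, and its range is a proper closed subspace of $Y$. This range contains $b_j$ for all $j>k$, hence it contains $\tau^c\,\C[\tau^{1/k}]$ for some $c>0$. By Mergelyan's theorem it contains $\tau^c(\tau+he^{i\theta})^{-c}y$ for all $y\in Y$ and $h>0$. These functions tend uniformly to $y$ as $h\downarrow0$. The range is therefore all of $Y$, a contradiction.
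\end{proof}

\begin{proof} {\bf of Theorem \ref{th2}.}
If (\ref{T}) fails, then $\gamma>1/\kappa$. A $\kappa$-summable series is Gevrey of order $1/\kappa$, so 2) follows from Proposition \ref{formal} ii). The inclusion in 1) is Theorem \ref{th1}, 3).

To obtain equality, choose a sequence $(d^{(\nu)},\omega^{(\nu)})$ dense in $\{\kappa d+k\omega\in\Sigma\}$ such that $\kappa d^{(\nu)}+k\omega^{(\nu)}$ is an argument of a zero of some $P(m_\nu,\cdot)$. The zeros depend continuously on $m$ where $a_D(m)\ne0$, so we may take the $m_\nu$ distinct. Let $j_\nu$ be given by Lemma \ref{one}, and put
$$f(t,z)=\sum_{\nu\ge1}2^{-\nu}e^{-\beta|m_\nu|}t^{j_\nu}e^{im_\nu z},\qquad|t|<1 .$$
Each $h_j$ depends linearly and continuously on the forcing term. It is thus the uniformly convergent sum of the contributions of the terms of $f$, and the $\nu$th contribution is a multiple of $e^{im_\nu z}$. This multiple is extracted by the mean value
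$$\varphi\mapsto\lim_{X\to\infty}\frac1{2X}\int_{-X}^X\varphi(x)e^{-im_\nu x}dx,$$
which extends to a bounded functional on $\Ob(H_{\beta'})$ by the Hahn--Banach theorem. Bounded linear maps preserve summability. Hence no $(d^{(\nu)},\omega^{(\nu)})$ lies in $\mathcal S(f)$. Since $\mathcal S(f)$ is open, it does not meet $\{\kappa d+k\omega\in\Sigma\}$.
\end{proof}

\begin{corol}\label{cover}
Assume (H1) and (H2), and fix $\omega$. The following are equivalent.

\noindent{\bf i)} For every admissible $F$, the series $\hat u$ has $\kappa$-sums on finitely many sectors covering a punctured neighborhood of $\epsilon=0$, uniformly on $\mathcal T\times H_\beta$ for some sector $\mathcal T$ bisected by $\omega$.

\noindent{\bf ii)} Condition (\ref{T}) holds and $\Sigma$ contains no closed interval of length $\pi$.

\noindent If $I=\{D\}$ and $R_D(im)\ne0$ on $\R$, the condition on $\Sigma$ means that a continuous argument of $Q(im)/R_D(im)$ has oscillation less than $\min(n,2)\pi$ on $\R$.
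\end{corol}
\begin{proof}
A sector which carries a $\kappa$-sum is a union of open sectors of opening $\pi/\kappa$ bisected by directions of summability. By Theorem \ref{th2}, Theorem \ref{th1} and compactness, i) therefore holds if and only if (\ref{T}) holds and every real number is at distance less than $\pi/2$ from $\R\setminus\Sigma$. This is ii). In the special case, let $\ell$ be the oscillation. Then $\Sigma$ is the union of the translates by $(2\pi/n)\mathbb Z$ of a closed interval of length $\ell/n$. The condition becomes $\ell<2\pi$ and $\ell/n<\pi$.
\end{proof}

\noindent{\bf Remark:} The threshold (\ref{T}) cannot be lowered even for data satisfying (b) and (c). Take $Q=Q_1=Q_2=1$, $c_0=0$ and $f=(\epsilon t)^ne^{-z^2}$, and let every $R_l$ equal a small constant $a>0$. At $z=0$, all Taylor coefficients of $\hat v=\partial_t\hat u$ are nonnegative. Applying the $l$th term $i$ times to $f$ shows that the coefficient of $\epsilon^{n+i\Delta_l}t^{n+ip_l}$ is at least $a^i\,i!^{n_l}$. If $\Delta_l<\kappa n_l$, the series is therefore not Gevrey of order $1/\kappa$ at any small $t>0$.

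\subsection{Failure of multisummability below the threshold}

In view of \cite{lm2}, one might expect $\hat u$ to be multisummable whenever (\ref{T}) fails. This is false. For an integer $k\ge1$, consider
\begin{equation}\label{ex}
\partial_tu=\epsilon^{2k-1}t^{4k+4}\partial_t^3u-\epsilon^{4k}t^{4k+4}\partial_t^5u+g(t),\qquad u(0,\epsilon)=0 .
\end{equation}
It satisfies (H1) and (H2) with $\kappa=k$, and it would satisfy (\ref{T}) if $\epsilon^{2k-1}$ were replaced by $\epsilon^{2k}$.

\begin{theo}\label{th3}
There is $g\in\Ob(D(0,1))$ with the following property. For every nonempty open set $U\subset D(0,1)$, the formal solution of (\ref{ex}) fails to be multisummable with coefficients in $\Ob(U)$, whatever the levels and the admissible multidirection.
\end{theo}
\begin{proof}
Here $\hat v=\partial_t\hat u$ is the formal solution $\hat v_g$ of
$$L_\epsilon v=g,\qquad L_\epsilon=1-\epsilon^{2k-1}t^{4k+4}\partial_t^2+\epsilon^{4k}t^{4k+4}\partial_t^4 .$$
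Fix $t_0$ with $0<|t_0|<1$. We show that the set of $g$ for which $\hat v_g(t_0,\cdot)$ is multisummable is meager. The theorem then follows from Baire's theorem, by letting $t_0$ run through a countable dense set.\smallskip

\noindent{\it Step 1: an a priori estimate.} In Theorem (MS) we may slightly decrease the levels and shrink the sectors. So we may take the levels, bounding angles and radii rational, and the constant $C$ in the Gevrey estimates an integer. For each of these countably many choices of $(N,k_i,S_i,C)$, let $\mathcal Z$ be the set of $g$ for which $\hat v_g(t_0,\cdot)$ has such a decomposition. The set $\mathcal Z$ is convex and balanced. It is closed by Montel's theorem, since each coefficient of $\hat v_g(t_0,\cdot)$ is continuous in $g$. We must show that it has no interior point.

Suppose that it has one. Then $\mathcal Z$ is a neighborhood of $0$. By the uniqueness in Theorem (MS), the sum $\Phi_\zeta(g)$ of $\hat v_g(t_0,\zeta^N)$ is a linear functional on $\Ob(D(0,1))$, bounded uniformly for $\zeta\in S_p$. Let $\varphi$ be holomorphic on $D(0,2)$, and write $L_\epsilon\varphi=\sum_i\epsilon^ig_i$, a finite sum. Then $\sum_i\epsilon^i\hat v_{g_i}=\varphi$ as formal series. Taking sums, we get $\Phi_\zeta(L_\epsilon\varphi)=\varphi(t_0)$ for $\epsilon=\zeta^N$. Thus
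\begin{equation}\label{apr}
|\varphi(t_0)|\le C\sup_{|t|<1}|L_\epsilon\varphi(t)|\qquad(\epsilon=\zeta^N,\ \zeta\in S_p),
\end{equation}
with a constant independent of $\varphi$ and $\epsilon$.\smallskip

\noindent{\it Step 2: a large local solution.} Let $\zeta\to0$ along a ray of $S_p$, and put $\lambda=\pm\epsilon^{-k-1/2}=|\lambda|e^{i\vartheta}$. Choose the ray and the sign so that $2a=\re(e^{i\vartheta}t_0)>0$. With primes denoting derivatives in $x=\lambda t$,
$$L_\epsilon y=y+\epsilon^{-2}t^{4k+4}(y''''-y'').$$
Put
$$Z=\Big(\frac{y''+y'''}2,\ \frac{y''-y'''}2,\ y-y'',\ \frac{y'-y'''}\epsilon\Big),\qquad\mbox{so that}\quad y=Z_1+Z_2+Z_3 .$$
On the half-plane $\re(e^{i\vartheta}t)>a/2$, the equation $L_\epsilon y=0$ is equivalent to a linear system
$$Z'=\big(\mathrm{diag}(1,-1,0,0)+O(|\epsilon|)\big)Z,$$
where the bound is uniform. Let $y$ be the solution with $Z=(1,0,0,0)$ at $t_1=t_0-ae^{-i\vartheta}$.

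The point $t_1$ lies on the chord $\ell=\{\re(e^{i\vartheta}t)=a,\ |t|\le2\}$. Along $\ell$ the real part of $x$ is constant, so the unperturbed system preserves the Euclidean norm. Gronwall's lemma gives
\begin{equation}\label{small}
|y(t)|\le Ce^{C|\epsilon\lambda|}\qquad\mbox{if }\ \mathrm{dist}(t,\ell)\le3/|\lambda| .
\end{equation}
Along $[t_1,t_0]$, the variable $x$ increases by the real amount $a|\lambda|$. For small $\epsilon$, the cone $|(Z_2,Z_3,Z_4)|\le|Z_1|/4$ is preserved on this segment. Indeed, on its boundary the logarithmic derivative of $|Z_1|$ is at least $1-C|\epsilon|$, while that of $|(Z_2,Z_3,Z_4)|$ is at most $C|\epsilon|$. In the cone we have $|Z_1|'\ge|Z_1|/2$ and $|y|\ge|Z_1|/2$. Hence
\begin{equation}\label{large}
|y(t_0)|\ge\tfrac12e^{a|\lambda|/2}.
\end{equation}

\noindent{\it Step 3: an approximate solution on the disc.} Let $\mathcal C$ be the positively oriented arc $\{|s|=2,\ \re(e^{i\vartheta}s)\ge a\}$, and put
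$$\varphi(t)=\frac1{2\pi i}\int_{\mathcal C}\frac{y(s)}{s-t}ds,\qquad|t|<2 .$$
Given $t$ with $|t|<1$, deform $\mathcal C$ into $\ell$, indented if necessary along the circle $|s-t|=1/|\lambda|$. Near $t$, the function $\varphi$ is the Cauchy integral over the new path, plus $y$ if the pole was crossed. The pole is crossed for $t=t_0$. Since $L_\epsilon y=0$, the bound (\ref{small}) gives
$$\sup_{|t|<1}|L_\epsilon\varphi(t)|\le C|\lambda|^5e^{C|\epsilon\lambda|},\qquad|\varphi(t_0)-y(t_0)|\le Ce^{C|\epsilon\lambda|}.$$
Together with (\ref{large}), this contradicts (\ref{apr}) as $\epsilon\to0$.
\end{proof}

\end{document}
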